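# Unitarity sum rules, moose models, and optimal bounds on the $W'\to Wh$ decay

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ratio $R=\Gamma_{W'}(Wh)/\Gamma_{W'}(WZ)$ for the lightest $W'$ in tree-unitary models with any number of custodial triplet vector bosons and singlet Higgs bosons. The known relation $R=\kappa_V^2$, derived for a single $W'$ at fixed couplings, can fail completely when a second resonance is present. We replace it by $1-C(1-\kappa_V^2)\le R\le1$, where $C$ depends only on $M_{W''}/M_{W'}$, and we find the optimal $C$ for every mass ratio. The finite-mass corrections are controlled uniformly in the couplings and in the number of resonances. For $M_{W''}\ge\sqrt5\,M_{W'}$ we obtain the exact allowed region.

## I. Introduction

The CMS Collaboration recently combined its searches for heavy vector resonances and found no significant excess [1]. The diboson limits were interpreted in the heavy vector triplet framework [2], in which a heavy $W'$ decays equally often to $WZ$ and to $Wh$. It is therefore useful to know how far the two rates can differ in a consistent model.

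Abe, Nagai, Okawa and Tanabashi addressed this question with unitarity sum rules [3]. In their parametrization,

$$
g_{WWh}=\kappa_V g_WM_W,\qquad g_{WZW'}=\xi_V g_W\frac{M_WM_Z}{M_{W'}^2},\qquad g_{WW'h}=\xi_h g_WM_W, \tag{1.1}
$$

and $R=\xi_h^2/\xi_V^2$ up to kinematic corrections of order $(M_Z^2+m_h^2)/M_{W'}^2$. For one $W'$ and any number of singlet Higgs bosons, they found

$$
\xi_h=\pm\xi_V\left[\kappa_V+O(M_W/M_{W'})\right], \tag{1.2}
$$

with the couplings held fixed in the heavy limit. They also remarked, without proof, that heavier resonances do not change this result.

Abe and Nagai later extended the sum rules to fermions and CP-odd scalars [4]. Violations of $R=1$ were computed in left-right models with a second light doublet [5,6]. It is also known that a left-right parity makes a vector resonance decay to $WZ$ and its axial partner to $Wh$ [7,8]. To our knowledge, the range of $R$ allowed by the sum rules for a general spectrum has not been determined.

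In this paper we bound this range. We define

$$
\varepsilon=\sum_{k\ge1}\frac{M_Z^2}{M_k^2},\qquad \delta=\frac{M_{W''}^2}{M_{W'}^2}-1,\qquad C=\max\left\{\frac43,\ 1+\frac{4}{3\delta}\right\}, \tag{1.3}
$$

where $M_1=M_{W'}<M_2=M_{W''}\le\cdots$ are the heavy charged masses. We set $\delta=\infty$ if there is no $W''$. We show that, whenever $\varepsilon$ is below a fixed numerical constant, there are real numbers $\kappa$ and $s$ such that

$$
\kappa_V=\kappa+O(\varepsilon),\qquad \xi_h=s\,\xi_V+O(\varepsilon|\xi_V|)+O\!\left(\varepsilon\frac{M_{W'}}{M_W}\right), \tag{1.4}
$$

$$
\boxed{\,1-C\,(1-\kappa^2)\le s^2\le1\,}. \tag{1.5}
$$

The constants implied by $O(\cdot)$ are pure numbers. They do not depend on the couplings, the masses or the number of particles. Thus $R\to s^2$ in the heavy limit, provided $|\xi_V|\gg\varepsilon M_{W'}/M_W$. This covers both fixed $\xi_V$ and $\xi_V\sim M_{W'}/M_W$. For a tower with $M_k=kM_{W'}$, for example, $\varepsilon\le\pi^2M_Z^2/(6M_{W'}^2)$.

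The paper proceeds as follows. In Sec. II we solve the sum rules. In Sec. III we construct $\kappa$ and $s$ and derive (1.4). Section IV proves (1.5). In Sec. V we use three and four site moose models to show that $C$ is optimal and to give a counterexample to (1.2). Section VI is a summary.

## II. Unitarity sum rules

### A. General sum rules

As in Ref. [3], the model contains finitely many triplets $W_i$, with $W_0=W$ and $W_1=W'$, and any number of singlets $h_m$. The triple vector couplings $g_{ijk}$ are real and totally symmetric. The cancellation of the growing terms in $W_iW_j\to W_kW_l$ gives the following conditions (Sec. II A of Ref. [3]):

$$
g_{ijkl}=\sum_n g_{ijn}g_{kln}\quad\text{is totally symmetric}, \tag{2.1}
$$

$$
\sum_n\frac{(M_i^2-M_j^2)(M_k^2-M_l^2)}{M_n^2}g_{ijn}g_{kln}=\sum_nM_n^2\,(g_{iln}g_{kjn}-g_{ikn}g_{jln}), \tag{2.2}
$$

$$
\begin{aligned}
\sum_m g_{ijh_m}g_{klh_m}={}&(M_i^2+M_j^2+M_k^2+M_l^2)\,g_{ijkl}\\
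&-\sum_nM_n^2\,(g_{ijn}g_{kln}+g_{ikn}g_{jln}+g_{iln}g_{kjn}).
\end{aligned}\tag{2.3}
$$

### B. General solution

Tree unitarity is known to force a gauge structure [9], and moose models are known to obey sum rules of this kind [10,11]. We include a short derivation of the form we need, so that only (2.1)–(2.3) are assumed.

By (2.1), the symmetric matrices $(g_i)_{jk}=g_{ijk}$ commute. Diagonalizing them with an orthogonal matrix $O$ and using total symmetry gives

$$
g_{ijk}=\sum_x g_xO_{xi}O_{xj}O_{xk},\qquad g_x\ge0 .
$$

We call $x$ a site. Let $\mathsf M$ be the squared mass matrix in the site basis $\{\mathbf e_x\}$. For each pair $e=(x,x')$ of distinct sites, put $\mathsf M_e=\mathsf M_{xx'}$ and $d_e=g_{x'}\mathbf e_{x'}-g_x\mathbf e_x$. Then (2.2) reads

$$
\mathsf M_e\mathsf M_{e'}\;d_e^T\mathsf M^{-1}d_{e'}=-g_xg_{x'}\mathsf M_e\,\delta_{ee'} . \tag{2.4}
$$

Sites with $g_x=0$ therefore do not mix with the others. They describe free triplets, which we drop. We call a remaining pair a link if $\mathsf M_e\ne0$, and set $w_e=-\mathsf M_e/(g_xg_{x'})$.

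Equation (2.4) says that $w_e>0$ and that the vectors $\sqrt{w_e}\,\mathsf M^{-1/2}d_e$ are orthonormal. Since the $d_e$ around a loop would sum to zero, there are no loops. The matrix $\mathsf M-\sum_ew_ed_ed_e^T$ is diagonal by construction. By orthonormality it is non-negative and has rank one on each connected component. We write its one nonzero entry in each component as $w_eg_x^2$ and regard it as a link from $x$ to a common root $r$. The result is a tree-shaped moose with link VEVs $f_e=2\sqrt{w_e}$.

We give link $e$ the length $1/w_e$. The wave functions are $\psi_i(x)=g_xO_{xi}$ with $\psi_i(r)=0$, extended linearly along the links. Define

$$
\langle\phi,\eta\rangle=\sum_{x\ne r}\frac{\phi(x)\eta(x)}{g_x^2},\qquad \mathcal E(\phi,\eta)=\int\phi'\eta' ,
$$

where the integral runs over the tree. If one argument is linear on each link, then $\mathcal E(\phi,\eta)=\sum_ew_e\Delta_e\phi\,\Delta_e\eta$, with $\Delta_e$ the difference across link $e$. We have $g_{ijk}=\langle\psi_i\psi_j,\psi_k\rangle$ and

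$$
\mathcal E(\psi_i,\phi)=M_i^2\langle\psi_i,\phi\rangle\quad\text{whenever }\phi(r)=0 . \tag{2.5}
$$

The right side of (2.3) is totally symmetric. Contracted with four copies of a function $\phi$, it becomes

$$
\sum_ew_e\left[4\Delta_e\phi\,\Delta_e(\phi^3)-3(\Delta_e(\phi^2))^2\right]=\sum_ew_e(\Delta_e\phi)^4 .
$$

Hence the vectors $(g_{ijh_m})_m$ and $(\sqrt{w_e}\Delta_e\psi_i\Delta_e\psi_j)_e$ have the same Gram matrix and are related by a partial isometry. Every normalized combination $h$ of the $h_m$ thus has

$$
g_{ijh}=\sum_ec_e\sqrt{w_e}\,\Delta_e\psi_i\,\Delta_e\psi_j,\qquad \sum_ec_e^2\le1, \tag{2.6}
$$

with $c_e$ linear in $h$.

### C. Weak hypercharge

We include hypercharge by gauging the third generator at the root, as in the three site model [3,11]. This leaves the charged sector unchanged and gives the root a weight $1/g_Y^2$ in the neutral sector.

Write $u=\psi_0$, $\psi=\psi_1$ and $g_W=g_{000}$. The $Z$ wave function $u_Z$ obeys (2.5) with mass $M_Z\ge M_W$. It satisfies $\mathcal E(u_Z,u_Z)=M_Z^2$ and $\langle u_Z,u_Z\rangle\le1$, and it has a zero because it is orthogonal to the constant photon mode. Finally, $g_{WZW'}=\langle uu_Z,\psi\rangle$. The custodial limit is $u_Z=u$.

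## III. Parametrization of the $W'$ couplings

### A. Nodal point of the $W'$

Each of $u$ and $\psi$ is supported on a single branch of the root, and $u>0$ on its branch by the Perron–Frobenius theorem. If the branches differ, then $\xi_V=\xi_h=0$ and $|\kappa_V|\le1$ by (2.3), so there is nothing to prove. Otherwise $\psi$ changes sign, because it is orthogonal to $u$.

We cut the tree at a zero of $\psi$, an idea taken from Fiedler's theory of trees [12]. Let $o$ be the first zero on a path from a positive site to a negative site. By (2.5), the outward slopes of $\psi$ at $o$ sum to zero. So $\psi$ is nonzero on at least two components of the tree with $r$ and $o$ removed.

Now impose Dirichlet conditions at $r$ and $o$. This can only raise the eigenvalues, so at most two of them lie below $M_2^2$. The restrictions of $\psi$ already supply two, both equal to $M_1^2$. We draw two conclusions.

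1. On each component, $\psi$ either vanishes or is the ground state. In the latter case the next eigenvalue is at least $M_2^2$.
2. The Dirichlet Green operator $G$ obeys $\|G\|\le M_1^{-2}$ and $\operatorname{tr}G\le2\sum_{k\ge1}M_k^{-2}$.

Let $\rho$ be the length of the path from $r$ to $o$. Let $z$ increase linearly from 0 to 1 along this path and be locally constant off it. Let $\mathcal T$ be the component containing the interior of the path, and choose the sign so that $\psi\ge0$ there. On the path, (2.5) gives

$$
\psi(z)=\sum_{x\in\mathcal T}J_x\min(z,z_x)\,[1-\max(z,z_x)],\qquad J_x=\frac{\rho M_1^2\psi(x)}{g_x^2}\ge0, \tag{3.1}
$$

where $z_x=z(x)$. Thus $\psi$ is concave along the path. It also increases outward along side branches, so $\psi(x)\ge\psi(z_x)$. We put

$$
V=2\int_0^1\psi\,dz=\sum_{x\in\mathcal T}J_xz_x(1-z_x). \tag{3.2}
$$

By concavity, $V\ge\max_z\psi(z)$.

### B. The $W$ and $Z$ wave functions

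We write

$$
u=Uz+\tilde u,\qquad u_Z=u_Z(r)+U_Zz+\tilde u_Z, \tag{3.3}
$$

where $\tilde u$ and $\tilde u_Z$ vanish at $r$ and $o$, and $U,U_Z\ge0$. Since $\mathcal E(z,\phi)=[\phi(o)-\phi(r)]/\rho$, we have $\tilde u=M_W^2Gu$ and $\tilde u_Z=M_Z^2Gu_Z$.

The maximum principle gives $0\le G(x,x')\le G(x',x')$. The trace bound then gives $\max|\tilde u_Z|\le2\varepsilon\max|u_Z|$. Because $u_Z$ has a zero, $\max|u_Z|\le U_Z+2\max|\tilde u_Z|$. The same holds for $u$. For $\varepsilon\le1/8$, therefore,

$$
\max|\tilde u|\le4\varepsilon U,\qquad \max|\tilde u_Z|\le4\varepsilon U_Z . \tag{3.4}
$$

The norm bound gives $\|\tilde u\|\le M_W^2/M_1^2$, $\mathcal E(\tilde u,\tilde u)\le\varepsilon M_W^2$ and $\mathcal E(\tilde u_Z,\tilde u_Z)\le\varepsilon M_Z^2$. The decompositions (3.3) are $\mathcal E$-orthogonal, so

$$
U^2/\rho=M_W^2[1+O(\varepsilon)],\qquad U_Z^2/\rho=M_Z^2[1+O(\varepsilon)] . \tag{3.5}
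$$

Next, $M_W^2g_W=\mathcal E(u,u^2)=2\int u'^2u$, and

$$
\int u'^2z=\frac{U^2}{2\rho}-\frac{2U}{\rho}\int_0^1\tilde u\,dz+\int\tilde u'^2z=\frac{M_W^2}{2}[1+O(\varepsilon)] .
$$

With (3.4), this shows that $g_W=U[1+O(\varepsilon)]$.

### C. The $WZW'$ coupling

The Leibniz rule gives

$$
2\int\phi'\eta'\psi=\mathcal E(\phi,\eta\psi)+\mathcal E(\eta,\phi\psi)-\mathcal E(\psi,\phi\eta). \tag{3.6}
$$

Taking $\phi=u$ and $\eta=u_Z$, and inserting (3.3), we find

$$
(M_W^2+M_Z^2-M_1^2)\,g_{WZW'}=\frac{UU_ZV}{\rho}-\frac2\rho\int_0^1(U\tilde u_Z+U_Z\tilde u)\,d\psi+2\int\tilde u'\tilde u_Z'\psi .
$$

The variation of $\psi$ along the path is at most $2V$, so the second term is $O(\varepsilon)$ times the first. By (3.6), the third term equals

$$
M_W^2\langle u,\tilde u_Z\psi\rangle+M_Z^2\langle u_Z,\tilde u\psi\rangle-M_1^2\langle\psi,\tilde u\tilde u_Z\rangle .
$$

We bound $u_Z$ and $\tilde u_Z$ by their maxima, and the other factors by their norms. Each of the three pieces is then $O(\varepsilon M_W^2U_Z)$, which is $O(\varepsilon g_WM_WM_Z)$. Hence

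$$
\xi_V=-\frac{V}{g_W}[1+O(\varepsilon)]+O(\varepsilon). \tag{3.7}
$$

### D. The Higgs couplings

Orient the links away from $r$. Let $\theta_e$ be the fraction of link $e$ lying on the path. This part occupies a segment of $[0,1]$ of length $\ell_e=\theta_e/(\rho w_e)$. For every link,

$$
\Delta_eu=U\ell_e\sqrt{\theta_e}+O(\varepsilon U). \tag{3.8}
$$

For $\theta_e=0$ or $1$, this is (3.4). For a link cut by $o$, linearity of $u$ gives $\theta_e\Delta_eu=U\ell_e+O(\varepsilon U)$ and $(1-\theta_e)\Delta_eu=O(\varepsilon U)$. Equation (3.8) then follows from $1-\theta_e^{3/2}\le\frac32(1-\theta_e)$.

Let $\chi(z)$ be the step function equal to $c_e\sqrt{\ell_e}$ on segment $e$. Inserting (3.8) in (2.6), and using $\sum_e|c_e\sqrt{w_e}\Delta_e\psi_j|\le M_j$, we obtain

$$
g_{0jh}=\frac{U}{\sqrt\rho}\int_0^1\chi\,d\psi_j+O(\varepsilon UM_j). \tag{3.9}
$$

We now define

$$
\kappa=\int_0^1\chi\,dz,\qquad s=-\frac1V\int_0^1\chi\,d\psi, \tag{3.10}
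$$

and set $s=\kappa$ if $V=0$.

For $j=0$, we have $\int\chi\,d\tilde u=O(\varepsilon U)$ because $\sum_e|c_e|\sqrt{\ell_e}\le1$. This gives $\kappa_V=\kappa+O(\varepsilon)$. For $j=1$, Eqs. (3.7) and (3.9), together with the bound $|s|\le1$ proved below, give the second relation in (1.4).

## IV. Bounds on the coupling ratio

If $V=0$, then (1.5) follows from $|\kappa|\le1$. We therefore take $V>0$. All estimates in this section are exact.

### A. Contribution of one site

At a site with coordinate $z$, let $\chi_<$ and $\chi_>$ be the means of $\chi$ over $[0,z]$ and $[z,1]$, and put $a(z)=\chi_>-\chi_<$. From (3.1) and (3.2),

$$
s=\sum_{x\in\mathcal T}\omega_x\,a(z_x),\qquad \omega_x=\frac{J_xz_x(1-z_x)}{V},\qquad\sum_x\omega_x=1 . \tag{4.1}
$$

For an interval $I$ made of whole segments, let $\gamma_I^2=\sum_{e\subset I}c_e^2$. The Cauchy–Schwarz inequality gives

$$
\Big|\int_I\chi\,dz\Big|\le\gamma_I\Big(\sum_{e\subset I}\ell_e^3\Big)^{1/2}\le\gamma_I|I|^{3/2}. \tag{4.2}
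$$

Hence $\chi_<^2/z+\chi_>^2/(1-z)\le1$. It follows that $|a|\le1$, and so $s^2\le1$. Substituting $\chi_<=\kappa-(1-z)a$ and $\chi_>=\kappa+za$, we also get

$$
1\ge\frac{\chi_<^2}{z}+\frac{\chi_>^2}{1-z}=4\kappa^2-3a^2+\frac{[(1-2z)\kappa-a]^2}{z(1-z)} . \tag{4.3}
$$

For the lower bound, we choose the sign of $h$ so that $\kappa\ge0$. We also replace $\delta$ by $\min(\delta,4)$, so that $3C=3+4/\delta$. We may assume

$$
s_0^2\equiv1-C(1-\kappa^2)>0,
$$

which implies $\kappa>1/2$.

Let $[\alpha,1-\beta]$ be the longest segment, with length $\ell=1-\alpha-\beta$. Since $\kappa^2\le\sum_e\ell_e^3\le\ell^2$, we have $\ell>1/2$. Each site is then either left ($z\le\alpha$) or right ($y\equiv1-z\le\beta$). For right sites we write $b(y)=-a(1-y)$.

Equation (4.3) gives $a^2\ge(4\kappa^2-1)/3\ge s_0^2$. It also gives $a>0$ on the left: otherwise its last term would be at least $4a^2$, and its right side would exceed 1. By reflection, $b>0$ on the right.

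If all sites lie on one side, (1.5) follows from (4.1). Otherwise the two sides cancel against each other in $s$, and we must limit this cancellation.

### B. The mass gap

Put $p=\psi(\alpha)$ and $q=\psi(1-\beta)$, and define $S_L=\sum_LJ_xz_x$ and $S_R=\sum_RJ_xy_x$. By (3.1),

$$
p=(1-\alpha)S_L+\alpha S_R,\qquad q=\beta S_L+(1-\beta)S_R .
$$

Let $\Pi_L$ and $\Pi_R$ be the contributions of the left and right sites to $\langle\psi,\psi\rangle$. Concavity gives $\psi(x)\ge pz_x/\alpha$ on the left. Hence $\rho M_1^2\Pi_L\ge pS_L/\alpha$, and likewise $\rho M_1^2\Pi_R\ge qS_R/\beta$.

Consider the trial function on $\mathcal T$ with site values $\psi/\Pi_L$ on the left and $-\psi/\Pi_R$ on the right. It is orthogonal to $\psi$ and has squared norm $n=\Pi_L^{-1}+\Pi_R^{-1}$. By (2.5), its energy exceeds $M_1^2n$ by $pq\,n^2/(\rho\ell)$, which comes from the longest link alone. Its Rayleigh quotient is at least $M_2^2$ by Sec. III A. Therefore

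$$
\delta\ell\le\frac{\alpha q}{S_L}+\frac{\beta p}{S_R}=2\alpha\beta+\alpha(1-\beta)\frac{S_R}{S_L}+\beta(1-\alpha)\frac{S_L}{S_R}. \tag{4.4}
$$

Let $\bar z\le\alpha$ and $\bar y\le\beta$ be the averages of $z_x$ and $y_x$ with weights $J_xz_x/S_L$ and $J_xy_x/S_R$. The total weights of the two sides in (4.1) are

$$
\omega_L=(1-\bar z)S_L/V,\qquad \omega_R=(1-\bar y)S_R/V .
$$

The last two terms of (4.4) are thus at most $\alpha(1-\bar z)\omega_R/\omega_L$ and $\beta(1-\bar y)\omega_L/\omega_R$. Also $2\alpha\beta\le\alpha(1-\bar z)+\beta(1-\bar y)$. Using $\omega_L+\omega_R=1$, we find

$$
\omega_L\omega_R\le\omega_L\frac{\beta(1-\bar y)}{\delta\ell}+\omega_R\frac{\alpha(1-\bar z)}{\delta\ell}. \tag{4.5}
$$

### C. Contribution of a pair of sites

Fix a left site at $z$ and a right site at $1-y$, and write $a=a(z)$ and $b=b(y)$. The two sites divide $[0,1]$ into intervals of lengths $z$, $\lambda=1-z-y$ and $y$. Let $\chi_{1,2,3}$ be the means of $\chi$ on these intervals and $\gamma_{1,2,3}$ their weights. Then

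$$
a+b=\lambda\chi_2\left(\frac1{1-z}+\frac1{1-y}\right)-\frac{\lambda\chi_1}{1-y}-\frac{\lambda\chi_3}{1-z}.
$$

The bracket equals $(1+\lambda)/(\lambda+zy)$. By (4.2), $|\lambda\chi_2|\le\gamma_2\ell\sqrt\lambda$, $|\chi_1|\le\gamma_1\sqrt z$ and $|\chi_3|\le\gamma_3\sqrt y$. Therefore

$$
0<a+b\le\gamma_2\frac{\ell(1+\lambda)}{\sqrt\lambda}+\gamma_1\sqrt z+\gamma_3\sqrt y ,
$$

and the $\gamma_1$ term may be omitted if $\chi_1\ge0$.

Define $\gamma^2=\gamma_2^2+\gamma_3^2$ if $\chi_1\ge0$, and $\gamma^2=1$ otherwise. Then

$$
(a+b)^2\le\gamma^2\left[\frac{\ell^2(1+\lambda)^2}{\lambda}+1-\lambda\right]\le\gamma^2\,\frac{4\ell^2}{\lambda}.
$$

The last step uses $\ell^2(3+\lambda)\ge\lambda$, which holds because $\ell>1/2$. From $\ell\le\lambda-(\beta-y)$ and $\lambda\le1-y$ we get $(1-y)\ell/\lambda\le1-\beta$. Hence

$$
Q\equiv\frac{3\beta(1-y)}{4\ell}(a+b)^2\le3\beta(1-\beta)\gamma^2 . \tag{4.6}
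$$

We claim that $Q$ is bounded by both $1-\kappa^2$ and $P\equiv1-4\kappa^2+3a^2$. The first bound follows from $\kappa^2\le\sum_e\ell_e^3\le\beta^3+(1-\beta)^3$. If $a\ge\kappa$, then $P\ge1-\kappa^2$, which gives the second.

If $a<\kappa$, then $\chi_1=\kappa-(1-z)a>0$. Put $\beta'=\beta/(1-z)$, so that $\beta\le\beta'<1/2$. The interval $[z,1]$ has a segment endpoint at $1-\beta$, so (4.2) gives

$$
\frac{\chi_>^2}{1-z}\le\gamma^2\,[1-3\beta'(1-\beta')] .
$$

Together with $\chi_<^2/z\le\gamma_1^2\le1-\gamma^2$ and (4.3), this yields $P\ge3\beta'(1-\beta')\gamma^2\ge Q$. This proves the claim.

Now $3(a^2-s_0^2)=P+(4/\delta-1)(1-\kappa^2)$, and $\delta\le4$. The right side is therefore at least $4Q/\delta$, that is,

$$
a^2\ge s_0^2+\frac{\beta(1-y)}{\delta\ell}(a+b)^2 . \tag{4.7}
$$

### D. The lower bound

Let $\bar a$ and $\bar b$ be the averages of $a$ and $b$ with weights $\omega_x/\omega_L$ and $\omega_x/\omega_R$. The square root of the right side of (4.7) is convex in $a$, and $a>0$. So (4.7) also holds with $\bar a$ in place of $a$.

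We next average over the right sites with weights $J_xy_x/S_R$. Multiplied by $1-y_x$, these weights become $(1-\bar y)\omega_x/\omega_R$. Jensen's inequality then gives the first of

$$
\bar a^2\ge s_0^2+\frac{\beta(1-\bar y)}{\delta\ell}(\bar a+\bar b)^2,\qquad \bar b^2\ge s_0^2+\frac{\alpha(1-\bar z)}{\delta\ell}(\bar a+\bar b)^2,
$$

and the second follows by reflection. Since $s=\omega_L\bar a-\omega_R\bar b$, Eq. (4.5) now gives

$$
s^2=\omega_L\bar a^2+\omega_R\bar b^2-\omega_L\omega_R(\bar a+\bar b)^2\ge s_0^2 . \tag{4.8}
$$

This completes the proof of (1.5).

### E. Sum over the Higgs bosons

Let $\boldsymbol\kappa$ and $\mathbf s$ be the vectors of the values (3.10) for the $h_m$, and put $D=1-|\boldsymbol\kappa|^2$. Since (1.5) holds for every normalized combination of the $h_m$, we have

$$
|\mathbf s|^2\le1,\qquad C\boldsymbol\kappa\boldsymbol\kappa^T\le(C-1)\mathbf 1+\mathbf s\mathbf s^T .
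$$

Inverting the matrix on the right gives $(\boldsymbol\kappa\cdot\mathbf s)^2\ge t^2(1-CD)$, where $t^2=1-(1-|\mathbf s|^2)/C$. We have $1/2\le t\le1$ and $C(1+t)\ge2$, so $1-|\mathbf s|^2=C(1-t^2)\ge2(1-t)$. For $CD\le1$ and one overall choice of sign, it follows that

$$
\sum_m(s_m\mp\kappa_m)^2\le2-D-2\sqrt{1-CD}. \tag{4.9}
$$

For small $CD$, the right side is $(C-1)D$ at leading order. Writing $g_{00k}=\xi_kg_WM_W^2/M_k^2$, the $WW\to WW$ case of (2.3) gives

$$
D\le3\sum_{k\ge1}\xi_k^2\frac{M_W^2}{M_k^2}+O(\varepsilon).
$$

Thus (1.2) does extend to a tower when the gap $\delta$ and the couplings $\xi_k$ are held fixed and $\xi_V\ne0$. Its error, however, grows with the couplings and with $1/\delta$.

## V. Three and four site moose models

We now consider chains of linear sigma model links. The scalar potential can produce any mixing of the radial modes, so any unit vector $c_e$ can be realized.

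In Secs. V A and V B we send $g_Y$ and the coupling of the site farthest from the root to zero. The nodal point then approaches that site, and the corrections in (1.4) vanish relative to $\xi_V$.

### A. Three site model

There is one interior site, at coordinate $z$, with $s=a(z)$ and $\xi_V^2M_W^2/M_{W'}^2=z(1-z)$. The middle expression in (4.3) equals $c_1^2+c_2^2$, so

$$
c_1^2+c_2^2=4\kappa^2-3s^2+\frac{[(1-2z)\kappa-s]^2}{z(1-z)}=s^2+\frac{[\kappa-(1-2z)s]^2}{z(1-z)} . \tag{5.1}
$$

Take any point $(\kappa,s)$ with

$$
\frac{4\kappa^2-1}{3}\le s^2\le1 . \tag{5.2}
$$

If $|s|<|\kappa|$, choose $1-2z=s/\kappa$. If $|s|>|\kappa|$, choose $1-2z=\kappa/s$. In both cases (5.1) is at most 1. It diverges as $z\to0$, so some value of $z$ makes it exactly 1. Points with $|s|=|\kappa|$ are reached as limits.

A $W''$ of any larger mass can be added as a separate branch of the root. Hence (5.2) is exactly the closure of the allowed region for $M_{W''}\ge\sqrt5M_{W'}$. The upper bound $s^2=1$ is attained for every gap.

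This model also saturates (4.9), since $|\mathbf s|=1$, $D=3z(1-z)$ and $\boldsymbol\kappa\cdot\mathbf s=1-2z$. The error in (1.2) is therefore of order $\xi_VM_W/M_{W'}$ even for a single $W'$. At the benchmark $\xi_V=4$, $\kappa_V=0.7$, $M_{W'}=2$ TeV of Ref. [3], Eq. (5.1) gives $s^2\simeq0.36$ or $0.69$, compared with $\kappa_V^2=0.49$.

### B. Four site model

There are now two interior sites, at $\alpha$ and $1-\beta$. The trial function of Sec. IV B is then the exact second eigenfunction, and (4.4) is an equality. Any ratio $S_R/S_L$ can be obtained by choosing $g_x^2=\rho M_1^2\psi(x)/J_x$.

Let $h$ be the radial mode of the middle link. Then $\kappa=\ell^{3/2}$ and $s=\kappa(S_L-S_R)/V$. For $\alpha\to0$, Eq. (4.4) gives $S_R/S_L=\beta/[\delta(1-\beta)]$, and

$$
\kappa=(1-\beta)^{3/2},\qquad s=\kappa\,\frac{1-\beta/[\delta(1-\beta)]}{1+\beta/\delta}.
$$

Therefore

$$
\lim_{\beta\to0}\frac{1-s^2}{1-\kappa^2}=1+\frac{4}{3\delta}. \tag{5.3}
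$$

Together with (5.2), this shows that $C$ cannot be lowered for any value of $\delta$.

### C. Nearly degenerate $W'$ and $W''$

Some assumption on the gap is needed even at weak coupling. Consider the chain $r$–1–2–3 with link VEVs $f_1,f_2,f_3$, and impose

$$
g_1^2f_1^2=(g_2^2+g_3^2)f_3^2 .
$$

Then $\psi\propto(1,\,1,\,-g_3^2/g_2^2)$ solves (2.5) exactly, with squared mass $g_1^2f_1^2/4$. It changes sign once, so it is the $W'$. If $h$ is the radial mode of the second link, (2.6) gives $g_{WW'h}=0$ exactly.

Now let $f_2/f_1\to0$ with $g_1=g_2=g_3=g$ fixed. Then $\varepsilon\to0$, $g_W\to g/\sqrt2$ and $V\to2g/\sqrt3$. Hence

$$
\kappa_V\to1,\qquad |\xi_V|\to2\sqrt{2/3},\qquad \xi_h=0 . \tag{5.4}
$$

This model is renormalizable and weakly coupled, and it contains only triplet vectors and singlet scalars. It nevertheless violates (1.2), so the remark in Ref. [3] on heavier resonances does not hold without a gap. The mechanism is the vector–axial splitting familiar from Refs. [7,8]. There is no conflict with (1.5), because $\delta\to0$ in this limit.

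## VI. Summary

We have derived the two-sided bound (1.5) on the $Wh$ and $WZ$ couplings of the lightest $W'$. It holds for every solution of the sum rules (2.1)–(2.3), with hypercharge included and with corrections that are uniform in the couplings and the spectrum. Its constant is optimal for every value of $M_{W''}/M_{W'}$.

In the heavy limit, the $Wh$ rate cannot exceed the $WZ$ rate, and it cannot fall far below it for an SM-like Higgs boson unless another resonance is close. For $\kappa_V\ge0.95$ and $M_{W''}\ge\sqrt5M_{W'}$, we find $0.87\le R\le1$. Conversely, a measurement of $R<(4\kappa_V^2-1)/3$ would require a second resonance with

$$
\frac{M_{W''}^2}{M_{W'}^2}\le1+\frac{4(1-\kappa_V^2)}{3(\kappa_V^2-R)} ,
$$

or else particles outside the class considered here.

Our results are at tree level and concern only the lightest $W'$. They do not cover custodial triplet or quintet scalars that couple to vector boson pairs, such as those in Refs. [4–6]. For $M_{W''}<\sqrt5M_{W'}$ we have found the optimal constant $C$, but not the exact lower boundary of the allowed region away from $\kappa_V=1$.
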